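# Real-time dissociation of holographic quarkonium at finite separation in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the string dual to a quark-antiquark pair in a magnetised Einstein-Maxwell-dilaton plasma, keeping its full spatial variation. We prove that beyond an explicit separation $\ell_D$, independent of the quark mass, every classical string falls through the horizon, whatever its initial shape, velocity and orientation. We bound the time this takes and show that the quarks then lose causal contact along the string. For parallel and perpendicular pairs below the static screening length, an open set of strings stays bound forever. For planar motion in the conformal plasma, these results place the dynamical threshold between $0.869/\pi T$ and $0.910/\pi T$. For the initially straight string of earlier studies we find the heavy-quark dissociation time at every separation and angle, and prove that it decreases with the magnetic field at any fixed $T\ge268$ MeV.

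## 1 Introduction

Quarkonium suppression is a classic signal of the quark-gluon plasma [1]. To assess a mechanism for it, such as the entropic force [2], one needs to know whether a given pair dissociates and how quickly. These real-time questions are hard to address on the lattice. Noncentral collisions add a strong magnetic field to the problem.

In holography the pair is joined by a string, which falls in the bulk [3]. Iatrakis and Kharzeev [4] identified the dissociation time with the time the string needs to reach the horizon. Jena, Shukla, Dudal and Mahapatra [5] applied this to the magnetised model of [6]. They found numerically that the field shortens the dissociation time and that its orientation hardly matters. These computations, like the later one in [7], use an initially straight string and drop its spatial variation. Finite separation was left open in [4,5]. Ref. [5] also asked for a time that marks the change from a connected to a disconnected string.

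The full string equation has been solved numerically for particular data. Bellantuono et al. [8] released straight strings in a conformal plasma and found dissociation times almost independent of the separation. Ishii and Murata [9] shook a string in vacuum and identified its disconnection with the formation of worldsheet horizons. A Vaidya background was treated in [10]. More recently, a dissociation rate was extracted from complex stationary worldsheets [11].

Static connected strings cease to exist beyond a length $\ell_{max}$ [12]. This does not exclude oscillating or rotating bound strings at larger separations, and we know of no earlier result that does. Here we show the following.

- Whenever the background screens static quarks, there is an explicit length $\ell_D$ beyond which **every** string dissociates. The bound on the time needed is uniform in the quark mass.
- For parallel and perpendicular pairs with $\ell<\ell_{max}$, an open set of strings never dissociates. For planar motion in the conformal plasma, $\ell_D$ exceeds $\ell_{max}$ by less than 5%.
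- For the straight initial string, the formula of [5] holds up to about $0.4\,\varepsilon$ at all separations above about $2.6\,\varepsilon$, where $\varepsilon$ is the UV cut-off. Its decrease with the field can be proved analytically.

The physical idea is that a long string weighs more than its two ends can hold. Limits of this kind on stationary ropes near black holes were discussed by Brown [13]. We make the idea precise for arbitrary motion through a virial identity, in the spirit of Morawetz's multiplier method [14].

Section 2 describes the background. Section 3 sets up the string equations and treats the bound states. Section 4 contains the results on dissociation, and Section 5 concludes. Two elementary estimates are given in the appendix.

## 2 Magnetised Einstein-Maxwell-dilaton background

With unit AdS radius, the string frame metric of [5,6] is

$$ds_s^2=W\Big[-g\,dt^2+\frac{dz^2}{g}+\sum_{i=1}^3q_i\,dx_i^2\Big],\qquad W=\frac{e^{2A_s}}{z^2},\quad q_1=1,\quad q_2=q_3=e^{B^2z^2}.\tag{2.1}$$

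Here $A_s=A+\phi/\sqrt6$ and $A=-az^2-dB^2z^5$, with $a=0.15\ \mathrm{GeV}^2$ and $d=0.013\ \mathrm{GeV}^3$. The dilaton increases from $\phi(0)=0$ according to

$$\phi'^2=6A'^2-6A''-12A'/z-4B^2-4B^4z^2.\tag{2.2}$$

The blackening function and the temperature are

$$g=1-\frac{I(z)}{I(z_h)},\qquad I(z)=\int_0^z\xi^3e^{-B^2\xi^2-3A(\xi)}d\xi,\qquad 4\pi T=\frac{I'(z_h)}{I(z_h)}.\tag{2.3}$$

Setting $a=B=0$ gives the conformal plasma, for which $z_h=1/\pi T$.

We use $N=\sqrt{Wg}$, $G_i=W\sqrt{gq_i}$ and

$$\lambda_i=-\frac{G_i'}{G_i},\qquad \gamma_i=-\frac12\Big(\ln\frac g{q_i}\Big)',\qquad \alpha=-\frac{N'}N=\frac{\lambda_i+\gamma_i}2,\qquad \beta_i=\frac{\lambda_i-\gamma_i}2.\tag{2.4}$$

The labels $\parallel$ and $\perp$ stand for $i=1$ and $i=2,3$. A quantity without a label refers to the direction of a parallel or perpendicular pair.

One has $\lambda_\parallel\ge\lambda_\perp$ and $\gamma_\perp\ge\gamma_\parallel>0$. Near the boundary, $\lambda_i\simeq2/z$ and $\gamma_\parallel\simeq z^3/2I(z_h)$. At the horizon $\beta_i$ is finite, while $g\alpha$, $g\lambda_i$ and $g\gamma_i$ all equal $2\pi T+O(z_h-z)$.

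The string ends are held at $z=\varepsilon\le z_h/2$ and $\vec x=\pm\ell\,\vec e/2$, with $\vec e$ a unit vector. A static string with turning point $z_*$ spans the distance

$$\ell(z_*)=2\int_\varepsilon^{z_*}\frac{W\,G(z_*)\,dz}{G\sqrt{G^2-G(z_*)^2}}.\tag{2.5}$$

Its supremum is $\ell_{max}$. Our only assumption on the background is the **screening condition**

$$\lambda_\perp(z)>0\qquad(0<z<z_h).\tag{2.6}$$

Under (2.6), the substitution $\sin\vartheta=G(z_*)/G$ turns (2.5) into $2\int R\,d\vartheta$, where

$$R=\frac1{\lambda\sqrt{gq}}.\tag{2.7}$$

Since $R$ is bounded and vanishes at the horizon, $\ell(z_*)$ is bounded and tends to zero at both ends of its range.

The condition cannot be dropped. If $\lambda_\perp$ has a first zero at $z_w>\varepsilon$, then $G_\perp^2-G_\perp(z_w)^2=O((z_w-z)^2)$, and (2.5) diverges as $z_*\to z_w$. Static perpendicular strings then exist at every separation.

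Thus (2.6) says that $\ell^\perp_{max}$ is finite, as observed numerically in [5]. In the appendix we prove it for $B\le1$ GeV and $z_h\le1.8\ \mathrm{GeV}^{-1}$, a range that includes all $T\ge273$ MeV.

## 3 String equations, energy and bound states

### 3.1 Equations of motion

We use null coordinates $u=\tau+\sigma$ and $v=\tau-\sigma$ on a strip, with $t=0$ at $\tau=0$. The future-directed null tangents can be written as

$$z_u=g\mu\,t_u,\quad \partial_ux_i=\sqrt{g/q_i}\;n_i\,t_u,\qquad z_v=g\nu\,t_v,\quad \partial_vx_i=\sqrt{g/q_i}\;m_i\,t_v,\tag{3.1}$$

where $t_u,t_v>0$ and $\mu^2+|n|^2=\nu^2+|m|^2=1$. We consider $C^1$ solutions with a continuous mixed derivative. Cusps, overhangs and self-intersections are allowed.

In this gauge the Nambu-Goto equations follow from the Lagrangian $(g_s)_{MN}X^M_uX^N_v$. Their $t$ and $z$ components are

$$t_{uv}=g\alpha(\mu+\nu)\,t_ut_v,\qquad z_{uv}=g^2\Big[\alpha-\sum_i\beta_in_im_i+\Big(\alpha+\frac{g'}g\Big)\mu\nu\Big]t_ut_v.\tag{3.2}$$

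Together with (3.1), they give

$$\mu_v=g\Big[\alpha(1-\mu^2)-\sum_i\beta_in_im_i\Big]t_v,\qquad \nu_u=g\Big[\alpha(1-\nu^2)-\sum_i\beta_in_im_i\Big]t_u.\tag{3.3}$$

At the fixed ends, $t_u=t_v$, $\nu=-\mu$ and $m=-n$.

Put $d\eta=t_u\,du-t_v\,dv$ and $D=(n-m)/2$. Along a slice of constant $t$,

$$dz=\tfrac12g(\mu-\nu)\,d\eta,\qquad dx_i=\sqrt{g/q_i}\;D_i\,d\eta.\tag{3.4}$$

With $T_s$ the string tension, the conserved energy and its density satisfy

$$E=T_s\int N^2d\eta,\qquad N^2d\eta\ge\Big(W^2dz^2+\sum_iG_i^2dx_i^2\Big)^{1/2}.\tag{3.5}$$

We measure the energy relative to two disconnected strings,

$$\Delta E=E-\mathcal F_{discon},\qquad \mathcal F_{discon}=2T_s\int_\varepsilon^{z_h}W\,dz.$$

Solutions exist for all $t\ge0$. Local existence and uniqueness follow from the usual iteration along characteristics. Since $\int_0W\,dz$ diverges, (3.5) keeps the string away from $z=0$. Causality keeps it away from $z_h$ at finite $t$. Finally, (3.2) gives $\partial_v\ln(Nt_u)=g\alpha\mu\,t_v$ and $\partial_u\ln(Nt_v)=g\alpha\nu\,t_u$. Since $t_u=t_v$ at reflections, both are bounded above and away from zero on finite time intervals. The solution therefore continues.

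### 3.2 Dissociation and disconnection times

Let $z_m(t)$ be the greatest depth of the string at time $t$, and let $\rho(z)=\int_\varepsilon^zd\xi/g$. Causal curves obey $|d\rho|\le dt$, so $t-\rho(z_m(t))$ is nondecreasing. We define

$$t_*=\lim_{t\to\infty}\big[t-\rho(z_m(t))\big],\tag{3.6}$$

and say that the pair **dissociates** if $t_*$ is finite. This is the advanced time of the first horizon crossing, which is the clock used in [8].

The time $t_D$ of [5] is the first time at which $z_m=z_h-\delta$, with $\delta$ an IR cut-off. For finite $t_*$,

$$t_D\le\rho(z_h-\delta)+t_*,\tag{3.7}$$

and the difference between the two sides vanishes as $\delta\to0$.

The time $t_*$ also marks disconnection: **no signal sent along the string by one quark after $t_*$ reaches the other.** Such a signal stays in the region $t-\rho>t_*$. Suppose it arrived at time $t'$, and take the line of constant $\sigma$ through the deepest point at $t'$. This line has $t-\rho\le t_*$ at all times up to $t'$. The signal would have to cross it, which is impossible.

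### 3.3 Bound states below the screening length

Take a parallel or perpendicular pair, with arbitrary motion of the string. Everywhere on the string $G\ge p\equiv G(z_m)$. By (3.5) and the Cauchy-Schwarz inequality,

$$N^2d\eta\ge p\,|dx|+W\sqrt{1-p^2/G^2}\;|dz|.$$

The string crosses every level between $\varepsilon$ and $z_m$ at least twice. Hence, at all times,

$$E\ge\mathcal V(z_m),\qquad \mathcal V(z_*)=T_s\Big[G(z_*)\,\ell+2\int_\varepsilon^{z_*}W\sqrt{1-G(z_*)^2/G^2}\;dz\Big].\tag{3.8}$$

Static strings saturate this bound. Differentiation gives $\mathcal V'(z_*)=T_s|G'(z_*)|\,[\ell(z_*)-\ell]$.

For $\ell<\ell_{max}$ there is an interval $(z_-,z_+)$ on which $\ell(z_*)>\ell$, with equality at its ends. Therefore $\mathcal V(z_-)<\mathcal V(z_+)$. By continuity of $z_m$, any string with

$$z_m(0)<z_+,\qquad E<\mathcal V(z_+)\tag{3.9}$$

**never reaches $z_+$ and never dissociates.**

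These data form an open set containing the static string with turning point $z_-$. This is a nonlinear counterpart of the linear stability results of [15]. It holds even beyond the length $\ell_{crit}<\ell_{max}$ at which the disconnected strings acquire the lower free energy.

## 4 Real-time dynamics of quarkonium dissociation

### 4.1 A virial identity

Let $w(z)\ge0$ be a weight, and let $\psi$ be an odd increasing $C^1$ function on $[-1,1]$ with $\psi(1)=1$. Define

$$\Pi(t)=\frac12\int w\,[\psi(\mu)+\psi(\nu)]\,d\eta.\tag{4.1}$$

For $\psi(\mu)=\mu$ this is a weighted momentum towards the horizon. In general it is the integral over the slice of

$$\omega=w\,[\psi(\mu)\,t_u\,du-\psi(\nu)\,t_v\,dv].$$

Equations (3.2) and (3.3), with $dt\wedge d\eta=2t_ut_v\,dv\wedge du$, give $d\omega=g\Psi\,dt\wedge d\eta$, where

$$\begin{aligned}2\Psi={}&w\alpha(\mu+\nu)[\psi(\mu)+\psi(\nu)]+w'[\nu\psi(\mu)+\mu\psi(\nu)]\\&+w\psi'(\mu)\Big[\alpha(1-\mu^2)-\sum_i\beta_in_im_i\Big]+w\psi'(\nu)\Big[\alpha(1-\nu^2)-\sum_i\beta_in_im_i\Big].\end{aligned}\tag{4.2}$$

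Along either end, $\omega=w(\varepsilon)\psi(\mu)\,dt$. Its magnitude is at most $w(\varepsilon)\,dt$, however violently the string moves. Stokes' theorem then gives

$$\Pi(t)-\Pi(0)\ge\int_0^tdt'\int g\Psi\,d\eta-2w(\varepsilon)\,t.\tag{4.3}$$

Suppose that $w$ is decreasing and that, pointwise,

$$\sqrt g\,\Psi\ge\sum_i e_iD_i/\sqrt{q_i}.\tag{4.4}$$

By (3.4), $\int g\Psi\,d\eta\ge\int\vec e\cdot d\vec x=\ell$. Therefore

$$\boxed{\ \Pi(t)-\Pi(0)\ge(\ell-\ell_D)\,t,\qquad \ell_D=2w(0).\ }\tag{4.5}$$

We now construct such weights, writing $j=-w'/w$. Each of them will also satisfy $j\le2\alpha$, with $w/N\to\infty$ at the horizon.

### 4.2 Parallel and perpendicular cases

Let the pair be parallel or perpendicular to the field, and let the string move in the plane spanned by $\vec e$ and $z$. This includes all embeddings $z(t,x)$ of the kind considered in [4,5].

Take $\psi(\mu)=\mu$. Write $(n,\mu)=(\sin\vartheta_1,\cos\vartheta_1)$, $(m,\nu)=(\sin\vartheta_2,\cos\vartheta_2)$ and $\vartheta_\pm=(\vartheta_1\pm\vartheta_2)/2$. Then $D=\cos\vartheta_+\sin\vartheta_-$, and (4.2) becomes

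$$\frac\Psi w=\alpha(1+\mu\nu)-\beta nm-j\mu\nu=(\lambda-j)\cos^2\vartheta_++j\sin^2\vartheta_-+\gamma\cos^2\vartheta_-.\tag{4.6}$$

For $0<j<\lambda$ this is at least $2\sqrt{j(\lambda-j)}\,|D|$. So (4.4) holds if

$$4gq\,w^2j(\lambda-j)\ge1.\tag{4.7}$$

In any screening background, a solution is $w^2=\frac14\ell_D^2-\frac34\int_0^z\lambda R^2d\xi$, with

$$\boxed{\ \ell_D^2=\max_{0\le z\le z_h}\Big[\frac92R(z)^2+3\int_0^z\lambda R^2\,d\xi\Big].\ }\tag{4.8}$$

Indeed $w^2\ge9R^2/8$, so $j=3\lambda R^2/8w^2\le\lambda/3$. The left side of (4.7) equals $\frac32(1-j/\lambda)\ge1$. The bound $j\le\lambda/3$ also gives $w/N\to\infty$. Equation (4.8) determines $\ell_D^\parallel$ and $\ell_D^\perp$ as functions of $T$ and $B$.

In the conformal plasma a better weight is available. Set $z_h=1$, so that $g=1-z^4$, $\lambda=2/(zg)$ and $\gamma=2z^3/g$. Choose

$$w=\frac{\sqrt3}4\Big(s+\frac1{20}\Big),\qquad s=(1-z^2)^{1/3}.$$

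The left side of (4.7) is $s^{-2}\big[s+\frac1{20}-\frac13s(1-s^3)(2-s^3)\big]$. Thus (4.7) is equivalent to

$$s(1-s^2)\Big[s-\frac{1+s^2+s^4}3\Big]\le\frac1{20}.$$

The prefactor lies between $0$ and $2/(3\sqrt3)<0.385$. At $s=3/4$ the bracket is less than $0.124$ and has slope $-1/16$. Its second derivative is everywhere at most $-2/3$, so it never exceeds $0.127$. The product is therefore below $0.049$, as required. This gives

$$\ell_D=\frac{21\sqrt3}{40\,\pi T}<\frac{0.910}{\pi T}.\tag{4.9}$$

### 4.3 General orientation and motion

At an oblique angle the string need not stay in a plane. Near the boundary it can also move sideways at almost the speed of light, which delays its fall. To keep $w(0)$ finite in this situation, we take

$$\psi(\mu)=\operatorname{sgn}(\mu)\,|\mu|^{1/3}.$$

The singularity of $\psi'$ at zero is dealt with below.

Put $Q=\frac14\sum_i[\gamma_i(n_i+m_i)^2+\lambda_i(n_i-m_i)^2]$. Then $\alpha(1-\mu^2)-\sum_i\beta_in_im_i=Q+\frac\alpha2(\nu^2-\mu^2)$, and (4.2) can be rearranged as

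$$\begin{aligned}\frac{2\Psi}w={}&(\alpha-j)(\mu+\nu)[\psi(\mu)+\psi(\nu)]+\frac\alpha2(\nu^2-\mu^2)[\psi'(\mu)-\psi'(\nu)]\\&+j[\mu\psi(\mu)+\nu\psi(\nu)]+Q\,[\psi'(\mu)+\psi'(\nu)].\end{aligned}\tag{4.10}$$

Assume $j\le\alpha$, and let $0<c\le\min(j,\gamma_\parallel,\lambda_\perp)$. The first term is nonnegative because $\psi$ is odd and increasing, and we drop it. The second is nonnegative because $\psi'$ decreases with $|\mu|$, so we may replace $\alpha$ by $c$ in it. In the last term we use

$$Q\ge c\Big(1-\frac{\mu^2+\nu^2}2\Big)+(\lambda_\perp-c)|D|^2.$$

The result is $2\Psi/w\ge\Phi(\mu)+\Phi(\nu)$, where

$$\Phi(\mu)=j\mu\psi+c(1-\mu^2)\psi'+(\lambda_\perp-c)|D|^2\psi'\ \ge\ 2|D|\sqrt{(\lambda_\perp-c)H}$$

and $H=\psi'\,[j\mu\psi+c(1-\mu^2)\psi']$. With $y=|\mu|^{2/3}$, the arithmetic-geometric mean inequality gives

$$3H=\Big(j-\frac c3\Big)y+\frac c{3y^2}\ge\frac23jy+\frac c{3y^2}\ge j^{2/3}c^{1/3}.\tag{4.11}$$

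Hence

$$\Psi\ge2w|D|\Big[\tfrac13(\lambda_\perp-c)\,j^{2/3}c^{1/3}\Big]^{1/2}.\tag{4.12}$$

Taking $c=\min(j,\gamma_\parallel)$, we see that (4.4) holds for every $\vec e$ if

$$0<j\le\frac{\lambda_\perp}2,\qquad \frac43\,g\,w^2(\lambda_\perp-j)\,j^{2/3}\min(j,\gamma_\parallel)^{1/3}\ge1.\tag{4.13}$$

To justify the singular $\psi$, modify it on $|\mu|<r\le1/2$ so that it is $C^1$, odd, and concave for $\mu>0$. On that interval $\psi'\ge r^{-2/3}/3$, and so $H\ge c\,r^{-4/3}/12$. In a finite time the string visits only a compact range of $z$. On this range the final bound in (4.11) survives for small $r$, and the other steps are unchanged. Letting $r\to0$ gives (4.5).

Any constant $j$ with $0<j\le\frac12\inf\lambda_\perp$ now yields a weight $w=\frac12\ell_De^{-jz}$, with

$$\boxed{\ \ell_D^2=\sup_{0<z<z_h}\frac{3\,e^{2jz}}{g\,(\lambda_\perp-j)\,j^{2/3}\min(j,\gamma_\parallel)^{1/3}}.\ }\tag{4.14}$$

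This is finite, because $\lambda_\perp\gamma_\parallel^{1/3}$ has a positive limit at the boundary and $g\lambda_\perp$ has one at the horizon.

In the conformal plasma with $z_h=1$, the weight $w=(1-z)^{1/4}$ also satisfies (4.13), as shown in the appendix. It gives $\ell_D=2/\pi T$ for unrestricted motion.

### 4.4 Dissociation time

Let $w$ be any of the weights above, with the motion planar if $w$ is taken from Section 4.2. For $\varepsilon<z_0<z_h$ define

$$P(z_0)=2\int_0^{z_0}\frac wg\,dz+\frac{w(z_0)}{N(z_0)^2}\Big[\frac{\Delta E}{T_s}+2\int_{z_0}^{z_h}W\,dz\Big]_+,\tag{4.15}$$

where $[\,\cdot\,]_+$ is the positive part. Our main result is the following.

> **If $\ell>\ell_D$, every string dissociates.** It reaches the depth $z_0$ no later than
> $$t=\frac{2P(z_0)}{\ell-\ell_D},\tag{4.16}$$
> and its disconnection time satisfies
> $$t_*\le C+\frac{C'}{\ell-\ell_D}.\tag{4.17}$$
> The constants depend only on the background, the weight, an upper bound on $\Delta E$ and a positive lower bound on $z_h-z_m(0)$. They do not depend on $\varepsilon$.

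**Reaching a given depth.** The function $f=w/N^2$ is nondecreasing, because $j\le2\alpha$. Put $\bar z=\min(z_m,z_0)$. The string crosses each level in $(\varepsilon,\bar z)$ at least twice, and $N^2d\eta\ge W|dz|$. Thus

$$\int_{z\le z_0}[f(\bar z)-f]\,N^2d\eta\ge2\int_\varepsilon^{\bar z}[f(\bar z)-f]\,W\,dz.$$

Rearranging, and using $f\ge f(\bar z)$ on $[\bar z,z_0]$, we obtain

$$\int_{z\le z_0}w\,d\eta\le2\int_\varepsilon^{z_0}fW\,dz+f(\bar z)\Big[\frac E{T_s}-2\int_\varepsilon^{z_0}W\,dz\Big]\le P(z_0).\tag{4.18}$$

Therefore $|\Pi|\le P(z_0)$ as long as $z_m\le z_0$. Equation (4.16) now follows from (4.5).

**Accumulation near the horizon.** Choose $z_1>\max(z_h/2,z_m(0))$ close to $z_h$. For $z\ge z_1$, replace $w$ by $kN$, with $k=w(z_1)/N(z_1)$. The new weight is locally Lipschitz, which suffices for Stokes' theorem.

In the modified region $j=\alpha$, and $\beta_i/\alpha$ is small. Either (4.6), or (4.12) with $c=\alpha/2$, gives $\Psi\ge\frac12kN\alpha|D|$. Hence

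$$\sqrt g\,\Psi\ge\tfrac12k\sqrt W\,g\alpha\,|D|.$$

As $z_1\to z_h$ we have $g\alpha\to2\pi T$ and $k\to\infty$. We can therefore fix $z_1$ so that (4.4) and (4.5) hold for the new weight.

Let $\chi(z)$ rise smoothly from $0$ at $z\le z_h/2$ to $1$ at $z\ge z_1$, and put $M(t)=\int\chi N\,d\eta$. By (4.18), $|\Pi(0)|\le P(z_1)$ and $\Pi\le P(z_1)+kM$. Thus

$$kM(t)\ge(\ell-\ell_D)\,t-2P(z_1).\tag{4.19}$$

**Crossing the horizon.** Apply the identity of Section 4.1 once more, with weight $\chi N$ and $\psi(\mu)=\mu$. Call the resulting functional $\Pi_0$. There is no contribution from the ends, $|\Pi_0|\le M$, and

$$g\Psi=g\chi N\Big(\alpha-\sum_i\beta_in_im_i\Big)+g\chi'N\mu\nu=2\pi T\chi N+O(N^3).$$

The error is supported in $z\ge z_h/2$. There (3.5) gives

$$\int_{z\ge z_h/2}N^2d\eta\le\Big[\frac{\Delta E}{T_s}+2\int_{z_h/2}^{z_h}W\,dz\Big]_+\le C_0$$

for some constant $C_0>0$. Consequently, for some $C_1>0$,

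$$\frac{d\Pi_0}{dt}\ge2\pi T\,(M-C_1),\qquad |\Pi_0|\le M\le\frac{C_0}{N(z_m)}.\tag{4.20}$$

By (4.19), $M\ge2C_1$ after the time $t_1=2[P(z_1)+kC_1]/(\ell-\ell_D)$. So $d\Pi_0/dt$ is at least $-2\pi TC_1$ before $t_1$ and at least $+2\pi TC_1$ afterwards. Since $\Pi_0(0)\ge-C_0/N(z_1)$, we have $\Pi_0\ge2C_1$ at a time $t_2=2t_1+\text{const}$.

Using $M\ge\Pi_0$ in (4.20) then gives, for $t\ge t_2$,

$$\frac{C_0}{N(z_m(t))}\ge\Pi_0(t)\ge C_1e^{2\pi T(t-t_2)}.$$

Finally, $\rho(z)\ge-(2\pi T)^{-1}\ln N(z)-\text{const}$ for $z\ge z_h/2$. Hence $t-\rho(z_m)\le t_2+\text{const}$, which proves (4.17).

**The dynamical threshold.** Let $\ell_{dyn}$ be the supremum of the separations at which some string fails to dissociate. Together with Section 3.3, we have shown for parallel and perpendicular pairs that

$$\ell_{max}\le\ell_{dyn}\le\ell_D.\tag{4.21}$$

In the conformal plasma with $\varepsilon\to0$, the static value is $\ell_{max}\simeq0.869/\pi T$ [12]. For planar motion this gives

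$$0.869\lesssim\pi T\,\ell_{dyn}<0.910.\tag{4.22}$$

### 4.5 The initially straight string

We now turn to the data of [4,5], a straight string at rest at $z=\varepsilon$. Let it make an angle $\theta$ with the field, and put

$$G_\theta^2=G_\parallel^2\cos^2\theta+G_\perp^2\sin^2\theta.$$

This function decreases with $z$ by (2.6). The homogeneous solution is

$$\vec x=\sigma\vec e,\qquad N^2t_\tau=G_\theta(\varepsilon),\qquad Wz_\tau=\sqrt{G_\theta(\varepsilon)^2-G_\theta^2}.$$

By uniqueness, the true solution coincides with it in the domain of dependence $\tau+|\sigma|\le\ell/2$. The whole fall takes only a finite $\tau$. The midpoint therefore follows the homogeneous solution **exactly, for all $t$**, provided that

$$\ell\ge\ell_1=2\int_\varepsilon^{z_h}\frac{W\,dz}{\sqrt{G_\theta(\varepsilon)^2-G_\theta^2}}.\tag{4.23}$$

The midpoint gives an upper bound on $t_D$, and causality gives a lower one:

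$$0\le t_D-\rho(z_h-\delta)\le t_*\le t_{hom}=\int_\varepsilon^{z_h}\frac{dz}g\Big[\Big(1-\frac{G_\theta^2}{G_\theta(\varepsilon)^2}\Big)^{-1/2}-1\Big].\tag{4.24}$$

The homogeneous dissociation time of [5] lies in the same window, so its error is at most $t_{hom}$. Rescaling $z=\varepsilon y$ and letting $\varepsilon\to0$ gives

$$\frac{\ell_1}\varepsilon\to2\int_1^\infty\frac{dy}{\sqrt{y^4-1}}\simeq2.622,\qquad \frac{t_{hom}}\varepsilon\to1-\frac{\sqrt\pi\,\Gamma(3/4)}{\Gamma(1/4)}\simeq0.401.$$

The second constant is the pure AdS value found in [8].

Some lower limit on $\ell$ is necessary. Here $E=T_sG_\theta(\varepsilon)\ell$, which is less than $\mathcal F_{discon}$ for $\ell$ below $(2+o(1))\varepsilon$. By (3.5), such a string cannot approach the horizon.

In the heavy-quark limit we thus obtain, at every fixed $\ell>0$ and every angle,

$$\lim_{\varepsilon\to0}t_D=\int_0^{z_h-\delta}\frac{dz}{g(z)}.\tag{4.25}$$

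This is the time light needs to reach the IR cut-off, which explains the isotropy seen in [5]. It holds even below $\ell_{max}$, because these data carry an energy of order $T_s\ell/\varepsilon^2$, far above the barrier in (3.9).

### 4.6 Magnetic field dependence

We show that (4.25) **decreases strictly with $B^2$ at fixed $T$ and $\delta$**. This holds on the stable branch, $dT/dz_h<0$, whenever $z_h\le2\ \mathrm{GeV}^{-1}$. We work in GeV units.

Put $b=B^2$ and $h=-z^2+3dz^5$, so that $I'=z^3e^{3az^2+bh}$. Define

$$\kappa=\frac{I'}I,\qquad U=-\int_0^zh'I\,d\xi,\qquad V=I'-\frac{II''}{I'}.$$

Integration by parts gives $\partial_bI=hI+U$. Hence

$$\partial_b\ln\kappa=-\frac UI,\qquad \partial_z\ln\kappa=-\frac VI,\qquad \frac{V'}{U'}=\frac{3-0.9z^2}{2z^3-0.195z^6}+b\,(\ln|h'|)'.\tag{4.26}$$

On $(0,2]$ the function $-h'=2z-0.195z^4$ is positive and concave. So $U'>0$, and the second term of $V'/U'$ is nonincreasing. The derivative of the first term has the sign of

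$$-18+1.8z^2+0.702\,z^3(5-z^2)\le-18+7.2+7.3<0.$$

Since $U(0)=V(0)=0$, the monotone form of l'Hôpital's rule shows that $V/U$ decreases strictly. On the stable branch $V(z_h)>0$. Therefore $V>0$ and $U/V$ increases on $(0,z_h]$.

Holding $\kappa(z_h)=4\pi T$ fixed gives $dz_h/db=-(U/V)(z_h)<0$. At a fixed distance $y>0$ from the horizon,

$$\frac d{db}\ln\kappa(z_h-y)=\frac VI(z_h-y)\Big[\frac UV(z_h)-\frac UV(z_h-y)\Big]>0.$$

It follows that

$$g(z_h-y)=1-\exp\Big[-\int_0^y\kappa(z_h-y')\,dy'\Big]$$

increases with $b$. Both the integrand and the range of $\int_\delta^{z_h}dy/g(z_h-y)$ therefore shrink, which proves the claim.

At $B=0$ one has $\kappa=2x^2/[z(x-1+e^{-x})]$, with $x=3az^2$. This gives $T\simeq267.1$ MeV at $z_h=2$ and $T\simeq272.1$ MeV at $z_h=1.8$. Since $z_h$ decreases with $B$ at fixed $T$, the result covers all fields at every $T\ge268$ MeV.

## 5 Conclusions

We have treated the dissociation of holographic quarkonium in a magnetic field using the full string equation. In any screening background of the model, no classical bound string exists beyond an explicit length $\ell_D$, whether static or time-dependent. This length is given by (4.8) for planar motion and by (4.14) in general. Beyond it the quarks become causally disconnected along the string after a finite time, which needs no IR cut-off. Below $\ell_{max}$, bound parallel and perpendicular strings survive even where they are thermodynamically disfavoured.

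For the straight initial string, the faster dissociation found numerically in [5] holds in the heavy-quark limit at every separation and angle, in the range stated in Section 4.6. The effect comes entirely from the light travel time to the IR cut-off.

We have not closed the window $\ell_{max}<\ell\le\ell_D$. It is narrower than 5% for planar motion in the conformal plasma, but our bound for unrestricted motion is weaker. It would be interesting to know whether $\ell_{dyn}=\ell_{max}$ exactly. The analysis is also classical and keeps the quarks fixed. Moving quarks, thermal activation over the barrier (3.9), and a decaying magnetic field are natural next steps.

## Appendix: Two elementary estimates

**The screening condition.** Let $b=B^2\le1$, $z_h\le1.8$ and $\Gamma=-g'/g$. From (2.1),

$$2\lambda_\perp=\Gamma+\frac4z-2bz-4A'-\sqrt{8/3}\;\phi'.$$

This increases with $\Gamma$, so we may replace $\Gamma$ by a lower bound $\Gamma_0$. For $z\le1.2$ we take $\Gamma_0=0$. On $[1.2,1.8]$ we have $(\ln I')'\le3/z+0.9z<3.6$, and hence

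$$\Gamma=\frac{I'(z)}{\int_z^{z_h}I'\,d\xi}\ge\frac{3.6}{e^{3.6(1.8-z)}-1}.$$

This justifies the values of $\Gamma_0$ in the table below.

In every row $\Gamma_0+4/z-2bz>0$, and $A'<0$, so we may compare squares. By (2.2), it suffices that $c_0-c_1b+c_2b^2>0$, where

$$\begin{aligned}c_0&=16/z^2-4.8+\Gamma_0^2+\Gamma_0(8/z+2.4z),\\ c_1&=16/3+4.8z^2+4.16z^3+\Gamma_0(4z-0.52z^4),\\ c_2&=z^2(44/3-1.04z^3).\end{aligned}$$

Now $8/z+2.4z>8.7$ and $4z-0.52z^4<3.8$. The discriminant is therefore negative if

$$(5.34+3.8\Gamma_0+4.8z^2+4.16z^3)^2<4\big[16+z^2(\Gamma_0^2+8.7\Gamma_0-4.8)\big](14.66-1.04z^3).$$

Each factor is monotonic in $z$. Evaluating each at the unfavourable end of the interval gives:

| range of $z$ | $\Gamma_0$ | left side at most | right side at least |
|---|---|---|---|
| $(0,1.2]$ | 0 | 378 | 467 |
| $[1.2,1.35]$ | 0.46 | 680 | 722 |
| $[1.35,1.45]$ | 0.88 | 990 | 1039 |
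| $[1.45,1.55]$ | 1.4 | 1421 | 1537 |
| $[1.55,1.7]$ | 2.4 | 2379 | 2615 |
| $[1.7,1.8]$ | 8 | 5709 | 13346 |

This proves (2.6) in the stated range.

**The conformal weight for general motion.** Take $w=(1-z)^{1/4}$ and put $S=1+z+z^2+z^3\le4$. Then $j/\lambda=zS/8\le z/2$ and $\gamma/j=8z^3/S$. Condition (4.13) follows if

$$1-\frac z2\ge\frac34\sqrt{1-z}\;\max(2z,S^{1/3}).$$

For the first entry of the maximum, squaring reduces this to $(1-z)^{-1}+4z^{-2}\ge9$. That holds because $(1-z)^{-1}+4z^{-1}\ge9$ by the Cauchy-Schwarz inequality.

For the second entry, the arithmetic-geometric mean inequality gives

$$\sqrt{1-z}\;S^{1/3}=(1-z)^{1/6}(1-z^4)^{1/3}\le1-\frac z6-\frac{z^4}3.$$

It remains to check $3z\le2+2z^4$. This follows from $2z^4+3\cdot\frac23\ge4(16/27)^{1/4}z$.
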